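\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\title[Spectral criteria for interlaced mixing]{Explicit spectral criteria for
interlaced mixing of multivariate stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

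\begin{document}

\subjclass[2020]{Primary 60G10; secondary 60G15, 60G25, 42A70.}

\keywords{Interlaced mixing, dual process, spectral density, regular variation,
Hardy inequality.}

\begin{abstract}
We describe the spectral densities of all multivariate stationary sequences, of
any rank, whose interlaced correlation coefficients tend to zero. We also describe
those for which some coefficient is less than one. In the univariate case, the
coefficients tend to zero exactly when the density is continuous and, at each of
its finitely many zeros, varies regularly and symmetrically with a positive even
index. This gives an explicit answer to Bradley's question of which stationary
Gaussian sequences are $\rho^*$-mixing. The proof rests on a dual process, which we
construct without assuming minimality, and on a discrete Hardy inequality.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:1}

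Denote by $\T$ the unit circle and by $\sigma$ its Haar probability measure. Fix
$d\in\N$, and consider a centered, weakly stationary, $\C^d$-valued process
$\{X_k:k\in\Z\}$ with spectral measure $\mu$, so that
$E[X_kX_0^*]=\int_{\T}z^{-k}d\mu(z)$. For $S\subset\Z$, let $V_S$ be the closed
linear span of the entries of $X_k$, $k\in S$. The {\it interlaced correlation
coefficients}\/ of $\{X_k\}$ are
\[
r^*(n):=\sup\left\{|E[\xi\overline{\eta}]|:\ \xi\in V_S,\ \eta\in V_T,\
E|\xi|^2\le1,\ E|\eta|^2\le 1\right\},\qquad n\in\N,
\]
where $S$ and $T$ run over all subsets of $\Z$ with $\dist(S,T)\ge n$. The single
choice $S=(-\infty,0]$, $T=[n,\infty)$ gives the coefficient $r(n)$ between past
and future. For real Gaussian processes, $r^*(n)$ and $r(n)$ equal the maximal
correlation coefficients $\rho^*(n)$ and $\rho(n)$ (see \cite{KR} and (7.1) in
\cite{Br05}). We are concerned with the following two conditions:
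\begin{gather}
\lim_{n\to\infty}r^*(n)=0,
\label{eq:mix}\\
r^*(n)<1\quad\mbox{for some }n\in\N.
\label{eq:angle}
\end{gather}

We give necessary and sufficient conditions on $\mu$ for each of them
(Theorem \ref{thm:main}), with no assumption on the rank of the process. For
$d=1$ and $\mu\ne0$, the criterion is this (Corollary \ref{cor:scalar}):
(\ref{eq:mix}) holds if and only if $\mu$ has a continuous density $w$ with
finitely many zeros and, for each zero $\zeta$, there is a positive integer $m$
such that
\begin{equation}
\lim_{t\to0}\frac{w(\zeta e^{i\lambda t})}{w(\zeta e^{it})}=\lambda^{2m}
\qquad\mbox{for every real }\lambda\neq0.
\label{eq:RV}
\end{equation}

In one step, we follow Inoue \cite{I21} in using duality. A minimal process has a
{\it dual process}\/ $\{X'_k\}$, which is biorthogonal to $\{X_k\}$ (see
\cite{M60}). Inoue shows that the blocks of the inverse of the covariance matrix
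of $X_1,\dots,X_n$ are the Gram matrices
$\langle X'_s,P_{[1,n]}X'_t\rangle$, where $P_{[1,n]}$ projects onto $V_{[1,n]}$.
He then computes them by viewing $V_{[1,n]}$ as the intersection of a past and a
future. We use a similar pairing between finite blocks and dual variables, for
processes that need not be minimal. Projecting a finite block onto the dual
variables shows that, under (\ref{eq:angle}), a dual process exists after a
polynomial filter $P$ has been applied, and that it spans the whole space. An
intersection of past and future shows that this dual process is itself minimal.
The outcome (Theorem \ref{thm:dual}) is a factorization
\begin{equation}
w=P^*gP,
\label{eq:fact}
\end{equation}
in which $g^{-1}$ is the spectral density of the dual process. Our criteria are
pointwise conditions on $g$.

Here is the background. For $d=1$, the densities with $r(1)<1$ were found by
Helson and Szeg\H{o} \cite{HSz}, and those with $r(n)\to0$ by Helson and Sarason
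\cite{HSa}, \cite{Sa}. Related local conditions on the density are in Chapter V of
\cite{IR}. For multivariate processes of full rank, Peller \cite{Pe} obtained a
factorization of the form (\ref{eq:fact}) when $r(n)\to0$, and Treil and Volberg
\cite{TV97}, \cite{TV99} characterized $r(1)<1$ and $r(n)\to0$ by Muckenhoupt
conditions. All of these criteria concern the density only in the mean.

The interlaced conditions are standard hypotheses in limit theory (see, e.g.,
\cite{Br92} and \cite{BS}), but their spectral meaning has been less clear. Let
$d=1$ and $\mu\neq0$. Moore \cite{Mo} showed that $r^*(1)<1$ amounts to $w$ being
bounded above and away from zero. A positive continuous density implies
(\ref{eq:mix}) (see \cite{KR} and pages 73--74 of \cite{Ro}), and Bradley
\cite{Br92} proved that (\ref{eq:mix}) forces a continuous density. These results
do not say which zeros are allowed. Questions 8 and 9 of Bradley's survey
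\cite{Br05} ask for a necessary and sufficient condition, for $r^*$ and for
Gaussian $\rho^*$-mixing, respectively. One might guess that $w$ must be $|P|^2$
times a positive continuous function, but this is false
(Example \ref{ex:log}).

Section 20 of the recent preprint of Zhao \cite{Zh} also takes up Bradley's two
questions. It gives spectral tests, including an exact matrix test based on a
periodic compression of the density. We know that section only in part and use
nothing from it. Lemma \ref{lem:sampling} below is also a periodization, and we
claim no novelty for it. Our contribution is the explicit pointwise description of
the densities, under both (\ref{eq:mix}) and (\ref{eq:angle}), in every dimension
$d$ and for every rank. To our knowledge it is new already for $d=1$. Random
fields are not treated here.

The criteria are stated in Section \ref{sec:2}, with corollaries and examples.
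Section \ref{sec:3} constructs the dual process. Necessity of the criteria is
proved in Section \ref{sec:4} and sufficiency in Section \ref{sec:5}. Two
technical lemmas are proved in the Appendix.


\section{Spectral criteria}\label{sec:2}

Put $\cR:=\C[z,z^{-1}]$. The {\it support}\/ of a vector or matrix
$f=\sum_kf_kz^k$ over $\cR$ is $\{k:f_k\neq0\}$, and $f^*$ is the matrix over
$\cR$ that agrees on $\T$ with the adjoint of $f$. We call $f$ and $h$
{\it $n$-separated}\/ if their supports are at distance at least $n$. A
{\it weight}\/ is an integrable function on $\T$ with positive semidefinite matrix
values. For a weight $w$, we set
\[
\langle f,h\rangle_w:=\int h^*wf\,d\sigma,\qquad
\|f\|_w:=\langle f,f\rangle_w^{1/2}.
\]
Let $r^*_w(n)$ be the least $r\ge0$ such that
$|\langle f,h\rangle_w|\le r\|f\|_w\|h\|_w$ for all $n$-separated vectors $f,h$
over $\cR$. Define $r_w(n)$ in the same way, with $f$ supported in $(-\infty,0]$
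and $h$ in $[n,\infty)$. If $\mu=w\sigma$, then
$E|\sum_kf_k^*X_k|^2=\|f\|_w^2$, so $r^*(n)=r_w^*(n)$ and $r(n)=r_w(n)$.

For positive definite matrices $A$ and $B$ depending on parameters, $A\asymp B$
means that $C^{-1}B\le A\le CB$ with a constant $C$. We write $A\sim B$ if
$v^*Av/v^*Bv\to1$ uniformly in $v\neq0$. The letters $C$ and $c$ denote positive
constants that may change from line to line.

By a {\it factorization}\/ of a $d\times d$ weight $w$ we mean an a.e.\ identity
(\ref{eq:fact}) with the following properties. The factor $P$ is a $p\times d$
matrix over $\cR$, where $0\le p\le d$, and the set
\[
Z:=\{\zeta\in\T:\operatorname{rank}P(\zeta)<p\}
\]
is finite. The factor $g$ is a measurable function on $\T\setminus Z$ whose values
are positive definite $p\times p$ matrices. The case $p=0$ stands for $w=0$.

Our first set of conditions on a factorization is as follows.
\begin{itemize}
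\item[(V1)] $g$ is continuous on $\T\setminus Z$.
\item[(V2)] For $\zeta\in Z$, we have $g(\zeta e^{is})\sim g(\zeta e^{it})$ as
$s,t\to0$ with $|s/t|$ bounded away from $0$ and $\infty$.
\item[(V3)] For $\zeta\in Z$ and nonzero $v\in P(\zeta)\C^d$, the function
$v^*g(z)v$ has a finite positive limit as $z\to\zeta$.
\end{itemize}
The second set is its bounded counterpart, and is required to hold outside a null
set.
\begin{itemize}
\item[(B1)] $g\asymp I_p$ outside each neighborhood of $Z$.
\item[(B2)] There are $\alpha\in[0,1)$ and $C$ such that, for $\zeta\in Z$ and
small $s,t\ne0$,
\[
g(\zeta e^{is})\le C\max\left(|s/t|,|t/s|\right)^{\alpha}g(\zeta e^{it}).
\]
\item[(B3)] For $\zeta\in Z$, we have $v^*g(z)v\asymp|v|^2$ for all $z$ near
$\zeta$ and all $v\in P(\zeta)\C^d$.
\end{itemize}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every $\C^d$-valued, centered, weakly stationary process, the following are
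true.
\begin{enumerate}
\item Condition (\ref{eq:mix}) holds if and only if $\mu$ has a density with a
factorization satisfying {\rm(V1)--(V3)}.
\item Condition (\ref{eq:angle}) holds if and only if $\mu$ has a density with a
factorization satisfying {\rm(B1)--(B3)}.
\end{enumerate}
\end{theorem}

Sections \ref{sec:3}--\ref{sec:5} are devoted to the proof.

\begin{remark}\label{rem:potter}
Conditions (V1)--(V3) imply (B1)--(B3), with any $\alpha\in(0,1)$. For (B2), apply
(V2) along a chain of points whose successive ratios lie in $[1/2,2]$ in absolute
value. For (B3), use polarization. Fixing one of the two variables in (B2) gives
\begin{equation}
\|g(\zeta e^{is})\|+\|g(\zeta e^{is})^{-1}\|\le C|s|^{-\alpha}
\qquad\mbox{for small }s.
\label{eq:growth}
\end{equation}
\end{remark}

\begin{corollary}\label{cor:scalar}
Let $d=1$ and $\mu\neq0$. Then (\ref{eq:mix}) holds if and only if $\mu$ has a
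continuous density with finitely many zeros, each of which satisfies
(\ref{eq:RV}) for some positive integer $m$. In particular, this condition
characterizes the nondegenerate stationary Gaussian sequences that are
$\rho^*$-mixing.
\end{corollary}

\begin{proof}
Here (V3) is void. If $w=|P|^2g$ with (V1) and (V2), then $w$ tends to zero at the
points of $Z$ by (\ref{eq:growth}), and (V2) gives (\ref{eq:RV}). Conversely, let
$P$ vanish to order $m$ at each zero of $w$ and nowhere else, and put
$g:=w/|P|^2$. Then $g(\zeta e^{i\lambda t})/g(\zeta e^{it})\to1$ for each
$\lambda\ne0$. By the uniform convergence theorem for slowly varying functions
(Theorem 1.2.1 in \cite{BGT}), this limit is uniform for $\lambda$ in compact
subsets of $(0,\infty)$. Together with the case $\lambda=-1$, this gives (V2).
\end{proof}

\begin{corollary}\label{cor:minimal}
Let $\mu=w\sigma$ with $w^{-1}$ integrable. Then (\ref{eq:mix}) holds if and only
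if $w$ has a continuous positive definite version, and (\ref{eq:angle}) holds if
and only if $w\asymp I_d$ a.e.
\end{corollary}

\begin{proof}
Take a factorization with (B1)--(B3). Necessarily $p=d$. If $P(\zeta)v=0$ for some
$\zeta\in\T$ and $v\neq0$, then $v^*w(\zeta e^{is})v\le C|s|^{2-\alpha}$ by
(\ref{eq:growth}), and $w^{-1}$ is not integrable. So $Z$ is empty, and both
statements follow from Theorem \ref{thm:main}.
\end{proof}

\begin{example}\label{ex:log}
Let $g_0(e^{i\theta}):=1/\log(4\pi/|\theta|)$ for $0<|\theta|\le\pi$. By Corollary
\ref{cor:minimal}, a process with density $g_0$ has $r^*(n)=1$ for every $n$. Yet
its increments, which have density $|1-z|^2g_0$, satisfy (\ref{eq:mix}). The
latter density is not the product of $|P|^2$ and a positive continuous function
for any $P\in\cR$.
\end{example}

\begin{example}
Let $w=|1-z|^{2s}$ with $s>-1/2$. Then (\ref{eq:mix}) holds exactly when $s$ is an
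integer. Condition (\ref{eq:angle}) holds exactly when $s=0$ or $|s-m|<1/2$ for
some positive integer $m$.
\end{example}

\begin{example}
Let $d=2$ and $P=\diag(1,1-z)$. The form
$x^*gx=|x_1+g_0^{-1/2}x_2|^2+|x_2|^2$ satisfies (V1)--(V3), although the condition
number of $g$ is unbounded. The choice $g=\diag(g_0,1)$ satisfies (V1) and (V2),
but the first component of the process violates (\ref{eq:angle}). So (V3) cannot
be omitted.
\end{example}


\section{The dual process}\label{sec:3}

Throughout this section and the next, we assume (\ref{eq:angle}) and fix $n_0$
with $r^*(n_0)<1$. For $n\ge n_0$, put
\[
\kappa_n:=\frac{1+r^*(n)}{1-r^*(n)}.
\]
The first lemma uses the classical device of random signs (cf.\ \cite{Mo} and
\cite{Br92}).

\begin{lemma}\label{lem:sampling}
The measure $\mu$ has a density $w$. Moreover, for $z$ outside a null set, we have
\begin{equation}
\kappa_n^{-1}\|f\|_w^2\le\frac1L\sum_{\omega^L=1}(f^*wf)(\omega z)
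\le\kappa_n\|f\|_w^2
\label{eq:sampling}
\end{equation}
for all $L\ge n\ge n_0$ and all $f\in\cR^d$ whose support has diameter at most
$L-n$.
\end{lemma}

\begin{proof}
Write $\|f\|^2:=\int f^*d\mu\,f$. If $a$ and $b$ are $n$-separated, then both
$\|a\pm b\|^2$ lie between $(1-r^*(n))(\|a\|^2+\|b\|^2)$ and
$(1+r^*(n))(\|a\|^2+\|b\|^2)$. Thus, for finitely many pairwise $n$-separated
$h_j$ and any choice of signs, $\|\sum_jh_j\|^2$ and $\|\sum_j\pm h_j\|^2$ differ
by a factor of at most $\kappa_n$. On averaging over the signs, the second
quantity becomes $\sum_j\|h_j\|^2$. Taking $h_j=q_jz^{jL}f$, we obtain, for every
$q=\sum_jq_jz^j\in\cR$,
\[
\kappa_n^{-1}\|f\|^2\int|q|^2d\sigma\le\int|q(z^L)|^2f^*d\mu\,f
\le\kappa_n\|f\|^2\int|q|^2d\sigma.
\]
The functions $|q|^2$ are uniformly dense among the nonnegative continuous
functions. Hence the image of $f^*d\mu\,f$ under $z\mapsto z^L$ lies between
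$\kappa_n^{-1}\|f\|^2\sigma$ and $\kappa_n\|f\|^2\sigma$. With $f$ constant, this
shows that $\mu$ is absolutely continuous. For general $f$, the density of the
image at $z^L$ is the middle term of (\ref{eq:sampling}). It suffices to use
countably many $f$, dense in each space of polynomials with a given finite
support, so one null set serves for all.
\end{proof}

For $\ell\in\N$, we put
\[
D_\ell(z):=\frac1\ell\sum_{k=0}^{\ell-1}z^k.
\]
On $\T$ we have $|D_\ell(z)|\le\min\{1,2/(\ell|1-z|)\}$.

The proof of necessity depends on the following theorem. For processes of full
rank with $r(n)\to0$, a factorization of this kind goes back to \cite{HSa} and
\cite{Pe}.

\begin{theorem}\label{thm:dual}
Under (\ref{eq:angle}), the density $w$ has a factorization with the following
properties.
\begin{enumerate}
\item $P=\Lambda B$, where $B$ has a right inverse over $\cR$,
$\Lambda=\diag(\lambda_1,\dots,\lambda_p)$, and all zeros of the $\lambda_j$ in
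$\C\setminus\{0\}$ lie on $\T$.
\item Both $g$ and $g^{-1}$ are integrable.
\item $r_g(1)<1$. If (\ref{eq:mix}) holds, then also $r_g(n)\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cH$ be the Hilbert space of measurable $Y:\T\to\C^d$ with $\|Y\|_w<\infty$,
modulo functions of norm zero. The polynomials are dense in $\cH$. Let $\cH_J$ be
the closure of those supported in $J\subset\Z$. For $Y\in\cH$, the function $wY$
is integrable and determines $Y$. Moreover, $Y\perp\cH_J$ if and only if the
Fourier coefficients of $wY$ vanish on $J$. We call $Y$ a {\it dual variable}\/ if
$wY\in\cR^d$.

{\it Step 1: the filter.}\/ The set $\cM$ of all $wY$, with $Y$ a dual variable,
is a submodule of $\cR^d$. Since $\cR$ is a principal ideal domain, there are a
basis $b_1,\dots,b_d$ of $\cR^d$ and nonzero $\lambda_1,\dots,\lambda_p\in\cR$
such that $\lambda_1^*b_1,\dots,\lambda_p^*b_p$ is a basis of $\cM$. Let $B$ have
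rows $b_1^*,\dots,b_p^*$, and put $P:=\Lambda B$. Then $\cM=P^*\cR^p$.

Suppose $\lambda_j^*(a)=0$ with $|a|\ne0,1$. Since $(z-a)^{-1}$ is bounded on
$\T$, the polynomial $(z-a)^{-1}\lambda_j^*b_j$ would belong to $\cM$, which is
impossible. This proves (1).

By (1), we can fix $c_0\in\N$ such that $P$ is supported in $[-c_0,c_0]$ and
\begin{equation}
\begin{gathered}
\mbox{each $F\in\Lambda\cR^p$ supported in an interval $[a,b]$ has the form}\\
\mbox{$F=Pf$ with $f\in\cR^d$ supported in $[a-c_0,b+c_0]$.}
\end{gathered}
\label{eq:lift}
\end{equation}
We also fix $m\in\N$ at least as large as the multiplicity of every zero of every
$\lambda_j$ on $\T$.

{\it Step 2: the dual variables span $\cH$.}\/ Let $f\in\cR^d$ be supported in
$[a,b]$, and put $J:=(-\infty,a-n_0]\cup[b+n_0,\infty)$. The projection of $f$
onto $\cH_J^\perp$ is a dual variable, and its norm is at least
$(1-r^*(n_0)^2)^{1/2}\|f\|_w$. So the projection onto the closure of the dual
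variables is bounded below on a dense subspace of $\cH$. It is therefore the
identity.

{\it Step 3: the dual process.}\/ Let $\Xi$ be the $d\times p$ matrix of dual
variables with $w\Xi=P^*$. The dual variables are then the $\Xi\Phi$ with
$\Phi\in\cR^p$. We call $\{z^k\Xi:k\in\Z\}$ the dual process. It satisfies the
biorthogonality relation
\begin{equation}
\langle Y,z^k\Xi v\rangle_w=v^*(PY)_k,\qquad Y\in\cH,\ v\in\C^p,\ k\in\Z,
\label{eq:biorth}
\end{equation}
where $(PY)_k$ is the $k$-th Fourier coefficient of the integrable function
$PY=\Xi^*wY$.

Let $\Theta(z)$ be the orthogonal projection onto $\ker P(z)$. By
(\ref{eq:biorth}), the columns of $\Theta$ are orthogonal to all dual variables.
Step 2 gives $w\Theta=0$, that is, $\ker P\subset\ker w$ a.e. The reverse
inclusion follows from $P=\Xi^*w$. Hence $w=P^*gP$ a.e., with $g$ positive
definite. Now $P^*=w\Xi=P^*gP\Xi$ yields $P\Xi=g^{-1}$, so that
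$g^{-1}=\Xi^*w\Xi$ is integrable.

{\it Step 4: $g$ is integrable.}\/ Consider the submodule
\[
\cM':=\left\{F\in\cR^p:\int F^*gF\,d\sigma<\infty\right\}\supset P\cR^d.
\]
We must show that $\cM'=\cR^p$. Otherwise $\cM'$ lies in a maximal submodule, so
there are $\zeta\in\C\setminus\{0\}$ and $v\neq0$ with $v^*F(\zeta)=0$ for all
$F\in\cM'$. In particular $v^*P(\zeta)=0$, and $\zeta\in\T$ by (1). Define
\[
\tau(f):=\sum_{k\ge0}\zeta^kv^*(Pf)_k,\qquad f\in\cR^d.
\]
Take $N>\max(c_0,n_0)$. Then $\tau(f)=0$ if $f$ is supported in $(-\infty,-N]$,
and also if $f$ is supported in $[N,\infty)$.

The subspace $\mathcal K:=\cH_{(-\infty,-N]}+\cH_{[N,\infty)}$ is closed, since
its two summands are at a positive angle. Suppose that a polynomial $f$ supported
in $(-N,N)$ belongs to $\mathcal K$, and write $f=Y_-+Y_+$ accordingly. By
(\ref{eq:biorth}), we have $(PY_+)_k=0$ for $k<0$ and $(PY_-)_k=0$ for $k\ge0$.
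Therefore
\[
PY_+=\sum_{k\ge0}(Pf)_kz^k.
\]
This is a polynomial, and it lies in $\cM'$ because $Y_+\in\cH$. It follows that
$\tau(f)=v^*(PY_+)(\zeta)=0$.

Thus $\tau$ induces a linear functional on the finite-dimensional image in
$\cH/\mathcal K$ of the polynomials supported in $(-N,N)$. Extending it, we find
$Y\in\mathcal K^\perp$ with $\tau(f)=\langle f,Y\rangle_w$ for all $f\in\cR^d$.
This $Y$ is a dual variable, so $\tau(f)=\int\Phi^*Pf\,d\sigma$ for some
$\Phi\in\cR^p$. On the other hand, the definition of $\tau$ gives
\[
\overline\zeta\,\tau(zf)-\tau(f)=\overline\zeta\,v^*(Pf)_{-1}
=\int\overline\zeta z\,v^*Pf\,d\sigma.
\]
Since $f$ is arbitrary and $P$ has rank $p$ a.e., we get
$(\overline\zeta z-1)\Phi^*=\overline\zeta zv^*$. At $z=\zeta$ this says $v=0$, a
contradiction. This proves (2).

{\it Step 5: past and future for $g$.}\/ Put
$q_\ell(z):=\prod_{\zeta\in Z}\{1-D_\ell(\overline\zeta z)\}^m$. These polynomials
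are supported in $[0,\infty)$, vanish to order at least $m$ on $Z$, and tend to
$1$ boundedly on $\T\setminus Z$. Let $F,\tilde F\in\cR^p$ be supported in
$(-\infty,0]$ and $[n+2c_0,\infty)$, respectively. By (\ref{eq:lift}),
\[
|\langle q_\ell^*F,q_\ell\tilde F\rangle_g|
\le r_w(n)\|q_\ell^*F\|_g\|q_\ell\tilde F\|_g.
\]
Letting $\ell\to\infty$ and using (2), we obtain
$r_g(n+2c_0)\le r_w(n)\le r^*(n)$.

It remains to pass from $r_g(n_1)<1$, where $n_1:=n_0+2c_0$, to $r_g(1)<1$. By
(2), each Fourier coefficient is a bounded map for $\|\cdot\|_g$. So deleting the
coefficients with indices in $[1,n_1-1]$ is a bounded operation. Since
$r_g(n_1)<1$, it follows that $F\mapsto\sum_{k\le0}F_kz^k$ is bounded, which means
that $r_g(1)<1$.
\end{proof}


\section{Proof of Theorem \ref{thm:main}: necessity}\label{sec:4}

We keep the factorization of Theorem \ref{thm:dual} and the constants $c_0$ and
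$m$ from its proof. Put $\alpha:=r_g(1)<1$. For $v\in\C^p\setminus\{0\}$, let
$g_v:=v^*gv$, and let $U_v$ be the Poisson integral of $g_v$ in the unit disk. We
write $\varrho$ for the hyperbolic distance with line element $2|da|/(1-|a|^2)$.
All estimates in this section are uniform in $v$.

The next lemma tests the angle between past and future on reproducing kernels, as
in \cite{TV97} and \cite{TV99}.

\begin{lemma}\label{lem:poisson}
The following two statements hold.
\begin{enumerate}
\item $|\log U_v(a)-\log U_v(b)|\le\alpha\varrho(a,b)$ for $|a|,|b|<1$.
\item Under (\ref{eq:mix}), $U_v(a)/U_v(b)\to1$ as $|a|\to1$ with $\varrho(a,b)$
bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k_a(z):=(1-\overline az)^{-1}$. The Poisson kernel is
$k_a+\overline{k_a}-1=(1-|a|^2)|k_a|^2$. Hence
\[
\frac{\partial U_v}{\partial\overline a}(a)
=\langle zk_av,\overline{k_a}v\rangle_g,\qquad
\|k_av\|_g^2=\frac{U_v(a)}{1-|a|^2}.
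\]
The Fourier series of $zk_a$ and $\overline{k_a}$ converge uniformly and are
supported in $[1,\infty)$ and $(-\infty,0]$. So
$|\nabla\log U_v(a)|\le2\alpha/(1-|a|^2)$, which is (1).

Next, $zk_a=\sum_{j=1}^{n-1}\overline a^{\,j-1}z^j+\overline a^{\,n-1}z^nk_a$, and
so
\[
(1-|a|^2)|\nabla\log U_v(a)|\le2r_g(n)+2n\frac{\|v\|_g}{\|k_av\|_g}.
\]
By (1) and $\|v\|_g^2=U_v(0)$, the last fraction is
$O((1-|a|)^{(1-\alpha)/2})$. Under (\ref{eq:mix}), the left-hand side therefore
tends to zero as $|a|\to1$. This gives (2).
\end{proof}

For $z\in\T$ and $0<t\le1$, write $U_v(z,t):=U_v((1-t)z)$. Thus
\begin{equation}
U_v(z,t)=\int_{-\pi}^{\pi}\varphi_t(\theta)g_v(ze^{i\theta})\frac{d\theta}{2\pi},
\qquad\varphi_t(\theta)\asymp\frac{t}{t^2+\theta^2},
\label{eq:kernel}
\end{equation}
where $\varphi_t$ is the Poisson kernel for the radius $1-t$. Lemma
\ref{lem:poisson} (1) gives
\begin{equation}
(2t'/t)^{-\alpha}\le\frac{U_v(z,t')}{U_v(z,t)}\le(2t'/t)^{\alpha},
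\qquad0<t\le t'\le1.
\label{eq:radial}
\end{equation}
If $1\le A\le1/t$ and $At\le|\theta|\le\pi$, then
$\varphi_t(\theta)\le CA^{-1}\varphi_{At}(\theta)$. Hence
\begin{equation}
\int_{At\le|\theta|\le\pi}\varphi_t(\theta)g_v(ze^{i\theta})\frac{d\theta}{2\pi}
\le CA^{\alpha-1}U_v(z,t).
\label{eq:tail}
\end{equation}
Choose $A$ with $CA^{\alpha-1}\le1/2$, and use (\ref{eq:tail}) with $t/A$ in place
of $t$. Together with (\ref{eq:radial}), this yields
\begin{equation}
\frac1t\int_{-t}^tg_v(ze^{i\theta})\,d\theta\ge c\,U_v(z,t),\qquad0<t\le1.
\label{eq:mass}
\end{equation}

\begin{lemma}\label{lem:flat}
Assume (\ref{eq:mix}) and fix $A>0$. As $L\to\infty$, we have
\[
L\int|F|^2g_v\,d\sigma
=\left\{L\int|F|^2d\sigma+o(1)\right\}U_v(z,1/L),
\]
uniformly over $v$, $z\in\T$ and all $F\in\cR$ that are supported in $[0,L]$ and
satisfy $|F(ze^{i\theta})|\le A/(1+L|\theta|)$ for $|\theta|\le\pi$.
\end{lemma}

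We defer the proof of Lemma \ref{lem:flat} to the Appendix.

So far we have controlled only averages of $g$. The next proposition uses Lemma
\ref{lem:sampling} to control its values.

\begin{proposition}\label{prop:point}
Let $Z'\subset Z$, and let $W\subset\C^p$ be a subspace such that
$qW\subset\Lambda\cR^p$ for every $q\in\cR$ that vanishes to order at least $m$ on
$Z'$. Put $\delta(z):=\min\{1,\dist(z,Z')\}$, with $\delta:=1$ if $Z'$ is empty.
Then the following hold uniformly for $z$ outside a null set, $0<t\le\delta(z)$
and $v\in W\setminus\{0\}$.
\begin{enumerate}
\item $g_v(z)\asymp U_v(z,t)$.
\item Under (\ref{eq:mix}), $g_v(z)/U_v(z,t)\to1$ as $t\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $z$ such that (\ref{eq:sampling}) holds and (\ref{eq:fact}) holds at
$\omega z$ for every root of unity $\omega$. Put $b:=m|Z|+2$ and $C_0:=4^{m|Z|}$.
Let $n\ge n_0$ and $K\ge2b$ be integers, and set
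\[
\ell:=\left\lceil\frac{\max(4,n+2c_0)}{t}\right\rceil,\qquad
L:=K\ell,\qquad L':=(K-b)\ell.
\]
For fixed $n$ and $K$, we have $L\asymp1/t$. The constants $c$ and $C$ below do
not depend on $n$ or $K$.

Define polynomials in the variable $u$ by
\[
F_0(u):=D_\ell(\overline zu)\prod_{\zeta\in Z'}
\left\{\frac{1-D_\ell(\overline\zeta u)}{1-D_\ell(\overline\zeta z)}\right\}^m,
\qquad F(u):=D_{L'}(\overline zu)F_0(u).
\]
Since $\ell\,\delta(z)\ge4$, we have $|D_\ell(\overline\zeta z)|\le1/2$ for
$\zeta\in Z'$. Consequently $F(z)=F_0(z)=1$ and, on $\T$,
\begin{equation}
|F_0(u)|\le C_0|D_\ell(\overline zu)|,\qquad
|F(u)|\le C_0|D_{L'}(\overline zu)|.
\label{eq:testbound}
\end{equation}
Both polynomials are supported in $[0,L-\ell]$ and vanish to order at least $m$ on
$Z'$. By (\ref{eq:lift}), each of $Fv$ and $F_0v$ has the form $Pf$, where the
support of $f$ has diameter at most $L-\ell+2c_0\le L-n$. So (\ref{eq:sampling})
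applies to both.

If $\omega^L=1$ and $\omega\ne1$, then
$L'D_{L'}(\omega)=-\sum_{k=L'}^{L-1}\omega^k$. Hence
\begin{equation}
|F(\omega z)|\le\frac{2b}{K}|F_0(\omega z)|.
\label{eq:leak}
\end{equation}
Write $Q(F):=L\int|F|^2g_v\,d\sigma$. In (\ref{eq:sampling}) for $F$, we separate
the term $\omega=1$, and we bound the other terms by (\ref{eq:leak}) and
(\ref{eq:sampling}) for $F_0$. This gives
\[
\kappa_n^{-1}Q(F)-\kappa_n(2b/K)^2Q(F_0)\le g_v(z)\le\kappa_nQ(F).
\]
By (\ref{eq:testbound}), (\ref{eq:kernel}) and (\ref{eq:radial}),
\[
Q(F_0)\le CK\,U_v(z,1/\ell)\le CK^{1+\alpha}U_v(z,1/L).
\]
Therefore
\begin{equation}
\kappa_n^{-1}Q(F)-C\kappa_nK^{\alpha-1}U_v(z,1/L)\le g_v(z)\le\kappa_nQ(F).
\label{eq:sandwich}
\end{equation}

(1)\ As $L'\ge L/2$, (\ref{eq:testbound}) gives
$|F(ze^{i\theta})|\le C/(1+L|\theta|)$, and so $Q(F)\le CU_v(z,1/L)$. By
Bernstein's inequality, $|F(ze^{i\theta})|\ge1/2$ for $|\theta|\le1/(2C_0L)$. So
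(\ref{eq:mass}) and (\ref{eq:radial}) give $Q(F)\ge cU_v(z,1/L)$. Take $n=n_0$ and
fix $K$ large. Since $\alpha<1$, (\ref{eq:sandwich}) yields
$g_v(z)\asymp U_v(z,1/L)\asymp U_v(z,t)$.

(2)\ Since $F$ and $F_0$ are supported in $[0,L-1]$, the discrete Parseval
identity and (\ref{eq:leak}) show that
\[
1\le L\int|F|^2d\sigma=\sum_{\omega^L=1}|F(\omega z)|^2
\le1+(2b/K)^2L\int|F_0|^2d\sigma\le1+C/K.
\]
Fix $n$ and $K$, and let $t\to0$. Then $U_v(z,1/L)/U_v(z,t)\to1$ by Lemma
\ref{lem:poisson} (2). Lemma \ref{lem:flat} and (\ref{eq:sandwich}) now give,
uniformly,
\[
\kappa_n^{-1}-C\kappa_nK^{\alpha-1}-o(1)\le\frac{g_v(z)}{U_v(z,t)}
\le\kappa_n(1+C/K)+o(1).
\]
As $K$ is arbitrary and $\kappa_n\to1$, we obtain (2).
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Proposition \ref{prop:point} applies with $Z'=Z$ and $W=\C^p$. For $\zeta\in Z$,
it also applies with $Z'=Z\setminus\{\zeta\}$ and $W=P(\zeta)\C^d$, because this
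space is spanned by the coordinate vectors $e_j$ with $\lambda_j(\zeta)\neq0$.

Assume (\ref{eq:angle}). For fixed $t$, we have
$U_v(z,t)\asymp U_v(0)\asymp|v|^2$. So Proposition \ref{prop:point} (1) gives (B1)
with the first choice of $Z'$ and (B3) with the second. For $\zeta\in Z$ and small
$s$, the first choice and Lemma \ref{lem:poisson} (1) also give
\begin{equation}
g_v(\zeta e^{is})\asymp U_v(\zeta e^{is},|s|/2)\asymp U_v(\zeta,|s|).
\label{eq:cone}
\end{equation}
Now (B2) follows from (\ref{eq:radial}).

Assume (\ref{eq:mix}). On each arc at positive distance from $Z'$, Proposition
\ref{prop:point} (2) shows that the continuous functions $\log U_v(\cdot,t)$
converge uniformly on a dense subset as $t\to0$. So they converge uniformly on the
whole arc, to a continuous function equal a.e.\ to $\log g_v$. With the first
choice of $Z'$ and polarization, we get a version of $g$ satisfying (V1). With the
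second choice we get (V3). By continuity, Proposition \ref{prop:point} (2) holds
for this version at every $z\notin Z$. Using also Lemma \ref{lem:poisson} (2), we
may replace $\asymp$ by $\sim$ in (\ref{eq:cone}). One more application of Lemma
\ref{lem:poisson} (2) gives (V2).
\end{proof}


\section{Proof of Theorem \ref{thm:main}: sufficiency}\label{sec:5}

We apply the conditions (\ref{eq:mix}) and (\ref{eq:angle}) to a weight $w$
through $r_w^*$. Three elementary facts will be used.
\begin{itemize}
\item[(a)] Each of the two conditions passes from $w$ to its rotations, and to
$Q^*wQ$ for any matrix $Q$ over $\cR$. Indeed, multiplication by $Q$ enlarges
supports by a bounded amount.
\item[(b)] Each of them passes to finite sums of weights, since
$r^*_{w+w'}\le\max(r^*_w,r^*_{w'})$ by the Cauchy--Schwarz inequality.
\item[(c)] We have $r_w^*(n)<1$ if and only if $\|f\|_w\le C\|f+h\|_w$ for all
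$n$-separated $f,h$. So (\ref{eq:angle}) passes to comparable weights.
\end{itemize}

We first study a model weight with a single singular point. Let $W\subset\C^p$ be
a subspace, and let $G_0,G_1,\dots$ be positive definite $p\times p$ matrices such
that, for some $\alpha\in[0,1)$,
\begin{gather}
G_j\le C2^{\alpha|j-k|}G_k,\qquad j,k\ge0,
\label{eq:M1}\\
v^*G_kv\ \mbox{ is independent of $k$ for each }v\in W.
\label{eq:M2}
\end{gather}
Put $|x|_k:=(x^*G_kx)^{1/2}$. Let $\Pi_k$ be the projection with kernel $W$ that
is orthogonal for this norm, and put
\[
[x]_k:=|\Pi_kx|_k=\min_{v\in W}|x+v|_k.
\]
By (\ref{eq:M1}), we have $[x]_j^2\le C2^{\alpha|j-k|}[x]_k^2$. For $k\ge1$, let
\[
\Delta_k:=G_k-G_{k-1},\qquad\epsilon_k:=\|G_k^{-1/2}\Delta_kG_k^{-1/2}\|.
\]
The sequence $\{\epsilon_k\}$ is bounded by (\ref{eq:M1}).

For $k\ge0$, let $\psi_k:=|D_{2^k}|^2$, which is supported in $(-2^k,2^k)$, and
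let $\beta_k:=\psi_k-\psi_{k+1}$. With $z=e^{i\theta}$, the double angle formula
gives
\begin{equation}
\beta_k=\psi_k\sin^2(2^{k-1}\theta)=\tfrac14\left|2^k(1-z)\psi_k\right|^2.
\label{eq:beta}
\end{equation}
Also, $\sum_k\beta_k=1$ for $z\ne1$, and $\beta_k\le C4^{-|j-k|}$ on the set
\[
\Gamma_j:=\{e^{i\theta}:2^{-j-1}\pi<|\theta|\le2^{-j}\pi\},\qquad j\ge0.
\]
We define
\begin{equation}
\gamma:=\sum_{k\ge0}\beta_kG_k=G_0+\sum_{k\ge1}\psi_k\Delta_k.
\label{eq:gamma}
\end{equation}
The two series agree by summation by parts, and converge in $L^1$, because
$\|G_k\|\int\psi_k\,d\sigma\le C2^{(\alpha-1)k}$. The weight $\gamma$ is
continuous for $z\neq1$, and
\begin{equation}
\gamma\asymp G_j\ \mbox{ on }\Gamma_j;\qquad
\gamma\sim G_j\ \mbox{ on $\Gamma_j$ as $j\to\infty$, if }\epsilon_k\to0.
\label{eq:gammaG}
\end{equation}
Indeed, on $\Gamma_j$ we have $\sum_k\beta_k2^{\alpha|j-k|}\le C$, and hence
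$\sum_k\beta_k2^{-\alpha|j-k|}\ge1/C$ by the Cauchy--Schwarz inequality. With
(\ref{eq:M1}), this gives the first statement. The second follows by dominated
convergence, since $G_{j+i}\sim G_j$ for each fixed $i$.

Finally, let $\Lambda_0(z)$ act as the identity on $W$ and as multiplication by
$1-z$ on its Euclidean orthogonal complement. Then
\begin{equation}
\Pi_k\Lambda_0=(1-z)\Pi_k,\qquad k\ge0.
\label{eq:PiLambda}
\end{equation}

The following lemma is a discrete, matrix-weighted relative of the fractional
Hardy inequality (cf.\ \cite{Dy}). It explains why zeros of $w$ leave room for a
discontinuous factor $g$.

\begin{lemma}\label{lem:hardy}
For $u\in\cR^p$ and $y\in\Z$, let $e(y)$ be the distance from $y$ to
$\{x\in\Z:u_x=0\}$. Then
\[
\cN(u)^2:=\sum_{k\ge0}4^{-k}\sum_{y:\,e(y)\le2^k}[u_y]_k^2
\le C\|\Lambda_0u\|_\gamma^2,
\]
where $C$ does not depend on $u$.
\end{lemma}

Lemma \ref{lem:hardy} is also proved in the Appendix.

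\begin{proposition}\label{prop:model}
The weight $w_0:=\Lambda_0^*\gamma\Lambda_0$ satisfies
\[
r^*_{w_0}(2)<1,\qquad r^*_{w_0}(n)\le C\sup_{2^k\ge n}\epsilon_k\quad(n\ge2).
\]
\end{proposition}

\begin{proof}
Let $n\ge2$, and let $f,h\in\cR^p$ be $n$-separated, with supports $S$ and $T$.
Put $F:=\Lambda_0f$, $H:=\Lambda_0h$ and $u:=f+h$. As $F$ and $H$ are
$(n-1)$-separated, (\ref{eq:gamma}) gives
\begin{equation}
\langle F,H\rangle_\gamma=\sum_{2^k\ge n}\int\psi_kH^*\Delta_kF\,d\sigma.
\label{eq:cross}
\end{equation}
By (\ref{eq:M2}) and polarization, the form $\Delta_k$ vanishes on $W\times W$. So
\[
y^*\Delta_kx=(\Pi_ky)^*\Delta_kx+\{(I_p-\Pi_k)y\}^*\Delta_k\Pi_kx,
\qquad x,y\in\C^p.
\]
Put $F^{(k)}:=2^k(1-\overline z)\psi_kF$, and define $H^{(k)}$ likewise. By
(\ref{eq:PiLambda}), the $k$-th term in (\ref{eq:cross}) equals
\begin{equation}
2^{-k}\int(\Pi_kh)^*\Delta_kF^{(k)}d\sigma
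+2^{-k}\int\{(I_p-\Pi_k)H^{(k)}\}^*\Delta_k\Pi_kf\,d\sigma.
\label{eq:two}
\end{equation}

The polynomial $F^{(k)}$ is supported within distance $2^k$ of $S$. If $y\in T$
and $\dist(y,S)\le2^k$, then some integer between $y$ and the nearest point of $S$
lies outside $S\cup T$, because $n\ge2$. Thus $e(y)\le2^k$, and $h_y=u_y$. By
Parseval's identity, the first term in (\ref{eq:two}) is at most
\[
\epsilon_k\Bigl(4^{-k}\sum_{y:\,e(y)\le2^k}[u_y]_k^2\Bigr)^{1/2}
\Bigl(\int|F^{(k)}|_k^2\,d\sigma\Bigr)^{1/2}
\]
in absolute value. The same bound, with $H$ in place of $F$, holds for the second
term. By (\ref{eq:beta}) and (\ref{eq:gamma}),
\[
\sum_{k\ge0}\int|F^{(k)}|_k^2\,d\sigma=4\|F\|_\gamma^2.
\]
We sum over $k$, using the Cauchy--Schwarz inequality and Lemma \ref{lem:hardy},
to get
\begin{equation}
|\langle F,H\rangle_\gamma|\le C\Bigl(\sup_{2^k\ge n}\epsilon_k\Bigr)
\left(\|F\|_\gamma+\|H\|_\gamma\right)\|F+H\|_\gamma.
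\label{eq:key}
\end{equation}
Normalizing so that $\|F\|_\gamma=\|H\|_\gamma=1$, we obtain the second assertion.
For the first, (\ref{eq:key}) with $n=2$ gives
\[
\|F\|_\gamma^2=\langle F,F+H\rangle_\gamma-\langle F,H\rangle_\gamma
\le C\left(\|F\|_\gamma+\|F+H\|_\gamma\right)\|F+H\|_\gamma.
\]
Hence $\|F\|_\gamma\le C\|F+H\|_\gamma$, and (c) applies.
\end{proof}

We now glue the models together.

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
Let $w=P^*gP$ satisfy (B1)--(B3), with $p\ge1$. By ``case (V)'' we mean that
(V1)--(V3) hold as well; see Remark \ref{rem:potter}. The Smith normal form gives
$P=A\Lambda B$ with matrices over $\cR$ such that $A$ is invertible on $\T$, $B$
has rank $p$ on $\T$, and $\Lambda$ is diagonal with entries
$\prod_{\zeta\in Z}(1-\overline\zeta z)^{m_j(\zeta)}$. Here the invariant factors'
zeros off $\T$ have been absorbed in $A$. By (a), it is enough to treat
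\[
w_1:=(A\Lambda)^*g(A\Lambda).
\]

{\it Step 1: a model at each point of $Z$.}\/ Fix $\zeta\in Z$. Write
$A\Lambda=A_\zeta\Lambda_\zeta$, where $\Lambda_\zeta$ is diagonal with entries
$(1-\overline\zeta z)^{m_j(\zeta)}$ and $A_\zeta$ is invertible at $\zeta$. For
$z=\zeta e^{is}$ and $x\in\C^p$, (\ref{eq:growth}) gives
\[
|g(z)^{1/2}\{A_\zeta(z)-A_\zeta(\zeta)\}x|
\le C|s|^{1-\alpha}|g(z)^{1/2}A_\zeta(\zeta)x|.
\]
Therefore, as $z\to\zeta$,
\[
w_1\sim\Lambda_\zeta^*g_\zeta\Lambda_\zeta,\qquad
g_\zeta:=A_\zeta(\zeta)^*gA_\zeta(\zeta).
\]
Let $W$ be spanned by the coordinate vectors $e_j$ with $m_j(\zeta)=0$. Then
$A_\zeta(\zeta)W=P(\zeta)\C^d$. So the restriction of the form $g_\zeta$ to $W$ is
comparable near $\zeta$ to a fixed positive definite form $G_\infty$ on $W$. In
case (V), we take $G_\infty$ to be its limit.

Choose small $t_k\asymp2^{-k}$, $k\ge0$, avoiding the exceptional null set, and
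put $\tilde G_k:=g_\zeta(\zeta e^{it_k})$. Each $x\in\C^p$ is uniquely
$x'+x''$, with $x'\in W$ and $x''$ orthogonal to $W$ for $\tilde G_k$. Define
$G_k$ by
\[
x^*G_kx:=(x')^*G_\infty x'+(x'')^*\tilde G_kx''.
\]
Then (\ref{eq:M2}) holds and $G_k\asymp\tilde G_k$, so (\ref{eq:M1}) follows from
(B2). In case (V), we have $G_k\sim\tilde G_k$, and $\epsilon_k\to0$ by (V2). With
$\gamma$ as in (\ref{eq:gamma}), put
\[
w_\zeta(z):=\Lambda_\zeta(z)^*\gamma(\overline\zeta z)\Lambda_\zeta(z).
\]
By (\ref{eq:gammaG}) and (B2), we have $w_\zeta\asymp w_1$ near $\zeta$. In case
(V), we have $w_\zeta\sim w_1$ as $z\to\zeta$. Moreover, $\Lambda_\zeta(z)$ is
$\Lambda_0(\overline\zeta z)$ times a diagonal polynomial matrix. So Proposition
\ref{prop:model} and (a) show that $w_\zeta$ satisfies (\ref{eq:angle}), and also
(\ref{eq:mix}) in case (V).

{\it Step 2: gluing.}\/ Let $M$ be an integer greater than every $m_j(\zeta)$. By
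(\ref{eq:growth}),
\begin{equation}
w_1(z)\ge c|z-\zeta|^{2M-1}I_p\qquad\mbox{near each }\zeta\in Z.
\label{eq:lower}
\end{equation}
Put $\tilde w:=I_p$ if $Z$ is empty, and otherwise
\[
\tilde w(z):=\sum_{\zeta\in Z}w_\zeta(z)
\prod_{\zeta'\in Z\setminus\{\zeta\}}
\left|\frac{z-\zeta'}{\zeta-\zeta'}\right|^{2M}.
\]
By (a) and (b), $\tilde w$ satisfies (\ref{eq:angle}), and also (\ref{eq:mix}) in
case (V). Near $\zeta$, the terms belonging to other points of $Z$ are
$O(|z-\zeta|^{2M})$, hence negligible relative to $w_1$ by (\ref{eq:lower}). Away
from $Z$, both $\tilde w$ and $w_1$ are comparable to $I_p$. Thus
$\tilde w\asymp w_1$ a.e.\ on $\T$, and (c) proves sufficiency in Theorem
\ref{thm:main} (2).

In case (V), we also have $\tilde w\sim w_1$ at each point of $Z$. Given
$\epsilon>0$, choose a continuous $\chi:\T\to[0,1]$ that equals $1$ near $Z$ and
satisfies
\[
-\epsilon w_1\le\chi(w_1-\tilde w)\le\epsilon w_1.
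\]
Put $\eta:=\prod_{\zeta\in Z}|z-\zeta|^{2M}\in\cR$, so that $w_1\ge c\eta I_p$ on
$\T\setminus Z$. The Hermitian function $(1-\chi)(w_1-\tilde w)/\eta$ is
continuous on $\T$. It is therefore within $c\epsilon$, uniformly, of a matrix
$R=R^*$ over $\cR$. Hence
\[
w_1=\tilde w+\eta R+E,\qquad-2\epsilon w_1\le E\le2\epsilon w_1.
\]
For large $n$, we have $\int h^*\eta Rf\,d\sigma=0$ whenever $f$ and $h$ are
$n$-separated. For such $n$, it follows that
$r^*_{w_1}(n)\le Cr^*_{\tilde w}(n)+2\epsilon$. Thus $r_{w_1}^*(n)\to0$, which
proves sufficiency in Theorem \ref{thm:main} (1).
\end{proof}


\appendix

\section{Proofs of Lemmas \ref{lem:flat} and \ref{lem:hardy}}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
We use the notation of Section \ref{sec:4}. It suffices to show that every
sequence $L\to\infty$, with $z$, $v$ and $F$ depending on $L$, has a subsequence
along which the assertion holds. Define measures on the real line by
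\[
\nu_L(dx):=\frac{g_v(ze^{ix/L})}{U_v(z,1/L)}\,1_{[-\pi L,\pi L]}(x)\,dx.
\]
The measures $(1+x^2)^{-1}\nu_L$ have bounded mass by (\ref{eq:kernel}), and are
tight by (\ref{eq:tail}). Along a subsequence, they converge weakly to
$(1+x^2)^{-1}\nu$ for some positive measure $\nu$. Consequently,
\begin{equation}
\int\phi_L\,d\nu_L\to\int\phi\,d\nu
\label{eq:weak}
\end{equation}
whenever continuous functions $\phi_L$ tend to $\phi$ locally uniformly and
satisfy $|\phi_L(x)|\le C/(1+x^2)$ on $[-\pi L,\pi L]$.

For real $x_0$ and $y>0$, take
$\phi_L(x):=(2\pi L)^{-1}\varphi_{y/L}((x-x_0)/L)$. The left-hand side of
(\ref{eq:weak}) is then $U_v(ze^{ix_0/L},y/L)/U_v(z,1/L)$, which tends to $1$ by
Lemma \ref{lem:poisson} (2). So
\[
\frac1\pi\int\frac{y}{(x-x_0)^2+y^2}\,\nu(dx)=1
\]
for all $x_0$ and $y$. By uniqueness of the Poisson representation, $\nu$ is
Lebesgue measure.

Now take $\phi_L(x):=(2\pi)^{-1}|F(ze^{ix/L})|^2$. These functions are uniformly
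bounded and, by Bernstein's inequality, uniformly Lipschitz. So a further
subsequence converges locally uniformly to some $\phi$. By (\ref{eq:weak}) and
dominated convergence, both
\[
\frac{L\int|F|^2g_v\,d\sigma}{U_v(z,1/L)}=\int\phi_L\,d\nu_L
\qquad\mbox{and}\qquad
L\int|F|^2d\sigma=\int_{-\pi L}^{\pi L}\phi_L\,dx
\]
tend to $\int\phi\,dx$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hardy}]
We use the notation of Section \ref{sec:5}. For a $\C^p$-valued sequence $x$, put
$(\nabla x)_y:=x_y-x_{y-1}$ and $\|x\|_k^2:=\sum_y[x_y]_k^2$. For an interval $I$,
put $\osc_Ix:=\max_{y,y'\in I}[x_y-x_{y'}]_k$, with $k$ understood.

We first show that
\begin{equation}
\sum_I(\osc_Ix)^2\le C\|x\|_k\|\nabla x\|_k
\label{eq:var}
\end{equation}
for every family of finite intervals in which each integer is covered at most
twice. Let $I$ have $N$ points. Let $A^2$ be the sum of $[x_y]_k^2$ over $I$, and
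let $B^2$ be the sum of $[(\nabla x)_y]_k^2$ over those $y$ with $y-1,y\in I$.
Then $(\osc_Ix)^2\le NB^2$. Also, summing the increments of $[x_y]_k^2$ from a
point where it is smallest, we get $\max_I[x_y]_k^2\le A^2/N+2AB$. Hence
\[
(\osc_Ix)^2\le\min(NB^2,4A^2/N)+8AB\le10AB.
\]
Now (\ref{eq:var}) follows from the Cauchy--Schwarz inequality.

Consider the finitely many intervals $[a,b]$ with $b-a\ge2$ whose endpoints are
consecutive elements of $\{y:u_y=0\}$. For any sequence $x$, define
\[
(Rx)_y:=x_y-\frac{b-y}{b-a}\,x_a-\frac{y-a}{b-a}\,x_b,\qquad a<y<b,
\]
and $(Rx)_y:=0$ for all other $y$. Then $R$ is linear and $Ru=u$. For $a<y<b$, we
have $e(y)=\min(y-a,b-y)$ and
\[
[(Rx)_y]_k\le\osc_{[a,b]}x,\qquad
[(Rx)_y]_k\le e(y)\osc_{[a+1,b]}\nabla x.
\]
The second bound holds because $(Rx)_y/(y-a)$ is the difference of the averages of
$\nabla x$ over $[a+1,y]$ and over $[a+1,b]$, and similarly from the right
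endpoint. Each interval $(a,b)$ contains at most $2^{k+1}$ points with
$e(y)\le2^k$. So (\ref{eq:var}) gives
\begin{equation}
4^{-k}\sum_{y:\,e(y)\le2^k}[(Rx)_y]_k^2
\le C\min\left\{2^{-k}\|x\|_k\|\nabla x\|_k,\
2^k\|\nabla x\|_k\|\nabla^2x\|_k\right\}.
\label{eq:Rbound}
\end{equation}

Let $u^{(j)}$ be the sequence of Fourier coefficients of $u1_{\Gamma_j}$, so that
$u_y=\sum_ju^{(j)}_y$ for every $y$. Put $b_j:=\|\nabla u^{(j)}\|_j$. By
Parseval's identity, (\ref{eq:PiLambda}) and (\ref{eq:gammaG}),
\begin{equation}
\sum_jb_j^2=\sum_j\int_{\Gamma_j}[\Lambda_0u]_j^2\,d\sigma
\le C\|\Lambda_0u\|_\gamma^2.
\label{eq:bj}
\end{equation}
Since $|1-z|\asymp2^{-j}$ on $\Gamma_j$, we have
\[
\|u^{(j)}\|_k\le C2^j\|\nabla u^{(j)}\|_k,\qquad
\|\nabla^2u^{(j)}\|_k\le C2^{-j}\|\nabla u^{(j)}\|_k.
\]
For $x=u^{(j)}$, the right-hand side of (\ref{eq:Rbound}) is therefore at most
\[
C2^{-|j-k|}\|\nabla u^{(j)}\|_k^2\le C2^{-(1-\alpha)|j-k|}b_j^2.
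\]
As $u=\sum_jRu^{(j)}$, the triangle inequality yields
\[
\Bigl(4^{-k}\sum_{y:\,e(y)\le2^k}[u_y]_k^2\Bigr)^{1/2}
\le C\sum_{j\ge0}2^{-(1-\alpha)|j-k|/2}\,b_j.
\]
Because $\alpha<1$, Young's convolution inequality and (\ref{eq:bj}) complete the
proof.
\end{proof}


\end{document}
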